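\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A Direct Proof of Localization for One-Dimensional Random Band Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Drogin's theorem that the eigenvectors of a block
tridiagonal random matrix with bandwidth $W$ and regular entries decay at the
scale $W^2$. The Cauchy--Schwarz inequality bounds the eigenfunction correlator
by $1$, and we show that this inequality improves by a factor $1-c/W$ at a
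positive fraction of the blocks. No Green's function estimate is needed. The
resulting bound holds on the whole spectrum and has no prefactor depending
on $W$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Model and Results}
Let $N,W\geq 1$ and let $H$ be the real symmetric $NW\times NW$ matrix
\begin{equation}\label{eq:H}
H=\begin{pmatrix}
A_1 & B_1 & & \\
B_1^* & A_2 & \ddots & \\
 & \ddots & \ddots & B_{N-1}\\
 & & B_{N-1}^* & A_N
\end{pmatrix},
\end{equation}
with $W\times W$ blocks. The entries of the $B_j$ and the entries of the $A_j$
on and above the diagonal are independent. After multiplication by $\sqrt W$,
each of them satisfies the following condition from \cite{Drogin}. They need not
be identically distributed.

\begin{definition}[$M$-Regular]
A real random variable $X$ is $M$-regular if $\E X=0$, $\E X^2\leq 1$,
$\E X^4\leq M$, and $X$ has a positive $C^2$ density $\phi$ with
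$|(\log\phi)''|\leq M$ on $\R$.
\end{definition}

Let $(\psi_k,\lambda_k)_{k\in[1,NW]}$ be the normalized eigenvectors and the
eigenvalues of $H$. We study the \emph{eigenfunction correlator}
\[
Q(x,y):=\sum_{k=1}^{NW}|\psi_k(x)\psi_k(y)|.
\]

\begin{theorem}\label{thm:main}
For every $M>0$ there is $c>0$, depending only on $M$, such that for all $H$ as
above and all $x,y\in[1,NW]$,
\[
\E\, Q(x,y)\leq 2e^{-c|x-y|/W^2}.
\]
\end{theorem}

This contains the main result of Drogin \cite[Theorem 1]{Drogin}. There the sum
is restricted to $|\lambda_k|\leq E_0$, the right side has an extra factor
$W^C$, and the constants depend on $E_0$. (It is remarked in \cite{Drogin} that
a separate Lifshitz tail argument removes the restriction on the energy.)

In \cite{Drogin} the correlator bound is deduced from a bound on the Green's
function, \cite[Theorem 2]{Drogin}. We recover that bound as a corollary,
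uniformly in the energy. Write $G(1,N)$ for the upper right $W\times W$ block
of $(H-E)^{-1}$.

\begin{theorem}\label{thm:green}
There are $C,c>0$, depending only on $M$, such that for all $H$ as above,
$E\in\R$ and $q\in(0,1/3]$,
\[
\left(\E\|G(1,N)\|^q\right)^{1/q}\leq CW^{9/2}e^{-cN/W}.
\]
\end{theorem}

The only result from random matrix theory that we quote is Lata{\l}a's bound on
the norm of a matrix with independent entries, Proposition \ref{prop:latala}.

\subsection{Background and Motivation}
Band matrices interpolate between random Schr\"odinger operators and Wigner
matrices. Numerical work \cite{CMI} and a supersymmetric calculation \cite{FM}
predicted that the bulk eigenvectors of an $n\times n$ band matrix are localized
at the scale $W^2$ when $W^2\ll n$, and extended when $W^2\gg n$. Yau and Yin
\cite{YY} and Erd\H{o}s and Riabov \cite{ER} proved the second statement for
$W\geq n^{1/2+\epsilon}$. In particular, the exponent $2$ in
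Theorem \ref{thm:main} cannot be lowered.

\subsection{Prior Mathematical Work}
Schenker \cite{Schenker}, developing a suggestion of Aizenman, showed that
fluctuations of $\log\|G(1,N)\|$ together with an a priori moment bound force
$G(1,N)$ to decay. For Gaussian models this gave localization when $W^8\ll n$.
The range was extended to $W^7\ll n$ in \cite{PSSS}, and to $W^4\ll n$ in
\cite{CS} and \cite{CPSS}. The last of these papers obtained the fluctuations
from a two-sided deformation, as in Pfister's proof of the Mermin--Wagner theorem
\cite{Pfister}. Drogin \cite{Drogin} reached the sharp scale by dilating $B_j$
in a single direction.

Since then, Fan and Zou \cite{FZ} have used Drogin's estimate to prove Poisson
statistics for a Gaussian model. Drogin \cite{Drogin2} and Yin \cite{Yin} have
treated Gaussian models with deterministic off-diagonal blocks, using
quantitative estimates on transfer matrices. We know of no proof of
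\cite[Theorem 1]{Drogin} besides the original one.

Our argument borrows three ideas. The variables $D_j$ and the conditional
independence of the $B_j$ are Schenker's. The rank one dilation and the estimate
of its cost, Lemma \ref{lem:cost}, are Drogin's. Bounding the correlator
directly, by making the eigenvalue an integration variable, is the approach of
Kunz and Souillard \cite{KS} to the one-dimensional Anderson model; we use it in
the form of spectral averaging \cite{Wegner,SW}. All three are proved below in
the form we need.

\subsection{Proof Sketch}
Given $H$, choose the index $k$ with probability $\psi_k(y)^2$ and put
$u=\psi_k/\psi_k(y)$. If $\E_y$ denotes the resulting expectation, then
\begin{equation}\label{eq:moments}
\E\,Q(x,y)=\E_y|u(x)|,\qquad \E_y\,u(x)^2\leq\E\sum_k\psi_k(x)^2=1.
\end{equation}
So it is enough to show that the $L^1$ norm of $u(x)$ is much smaller than its
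$L^2$ norm.

After a conditioning, $u(x)$ is a linear function of each of the matrices $B_j$
between $x$ and $y$, and these matrices are independent. We integrate them out
one at a time, passing from an $L^1$ norm to an $L^2$ norm at each step. The
dilation $B\mapsto B(I\pm\delta vv^*)$, with $v$ the direction of the block
$u_{j+1}$, multiplies the integrand by $1\pm\delta$. For
$\delta\approx W^{-1/2}$, one of the two signs loses at most a constant factor
in the density. The integrand therefore cannot be nearly constant, and the step
gains a factor $1-c/W$.

The density estimate requires that a few norms be bounded and that
$\|u_j\|\leq\|u_{j+1}\|$. The norms are bounded with probability at least $1/2$.
The second condition needs no estimate: $Q$ is symmetric in $x$ and $y$, and
exchanging $x$ and $y$ reverses the inequality.

This shortens the proof in \cite{Drogin} in three places.
\begin{enumerate}
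\item The a priori bound is the normalization in \eqref{eq:moments}. We need
neither a Wegner estimate for blocks of the resolvent, nor the passage from
$G(1,N)$ to interior entries and then to eigenvectors, which \cite{Drogin} takes
from the fractional moment literature (see \cite{ASFH}).
\item We do not condition on the directions of the blocks of $u$. Hence no
densities on submanifolds appear, and a single inequality
(Lemma \ref{lem:step}) replaces both the anti-concentration lemma and its
conversion to moments.
\item The symmetry in $x$ and $y$ replaces the analysis of
$\|B_j^*D_j^{-1}B_jv\|$ at neighboring blocks, which is where the bound on the
energy enters in \cite{Drogin}.
\end{enumerate}

\subsection{Further Directions and Open Questions}
The dilation uses every entry of $B_j$, so the argument does not cover triangular
or deterministic $B_j$. It also relies on the open boundary conditions in
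\eqref{eq:H}. Discrete entries would require a different method, since every step
uses a density.

\subsection{Notation and Conventions}
The constants $C,c>0$ depend only on $M$ and may change from line to line.
Intervals of indices consist of integers. For $u\in\R^{NW}$, we write $u(x)$ for
a coordinate and $u_j\in\R^W$ for the $j$-th block. The submatrix of $H$ formed
by the first $j$ block rows and columns is $H_{[1,j]}$. The Euclidean and
operator norms are $\|\cdot\|$, and the Frobenius norm is $\|\cdot\|_F$.

The densities of $A_j$ and $B_j$, as functions of their independent entries, are
$\rho^A_j$ and $\rho^B_j$. For symmetric $A$, the \emph{score} $S_j(A)$ is the
upper triangular matrix with entries
\[
S_j(A)_{il}:=\frac1W\,\frac{\partial\log\rho^A_j}{\partial A_{il}}(A),
\qquad i\leq l.
\]
The spectrum of $H$ is almost surely simple, because the discriminant is a
polynomial in the entries which is nonzero at a diagonal matrix with distinct
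diagonal entries.

\section{Spectral Averaging and Schenker's Variables}

Fix $y\in[1,NW]$ and define a probability measure $\Prob_y$ on pairs
$(H,\lambda)$ by
\[
\E_y f(H,\lambda):=\E\sum_k\psi_k(y)^2f(H,\lambda_k).
\]
Under $\Prob_y$, let $u$ be the eigenvector with eigenvalue $\lambda$ and
$u(y)=1$. In this section we describe the law of $u$ by two standard changes of
variables.

The first trades the entry $H_{yy}$ for $\lambda$. Let $\phi_y$ be the density of
$H_{yy}$. Let $H^\circ$ be the list of the other independent entries, and
$\rho^\circ$ its density. Let $H'$ be $H$ with row and column $y$ deleted, and
let $\xi$ be the $y$-th column of $H$ with $H_{yy}$ deleted. If
$\lambda\notin\sigma(H')$, the system
\begin{equation}\label{eq:system}
u(y)=1,\qquad \big((H-\lambda)u\big)(z)=0\quad\text{for all }z\neq y
\end{equation}
does not involve $H_{yy}$ and has a unique solution, equal to
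$-(H'-\lambda)^{-1}\xi$ away from $y$. This solution is an eigenvector exactly
when $H_{yy}$ equals
\begin{equation}\label{eq:h}
h(\lambda,H^\circ):=\lambda-\sum_{z\neq y}H_{yz}u(z)
=\lambda+\langle\xi,(H'-\lambda)^{-1}\xi\rangle .
\end{equation}

\begin{proposition}[Spectral Averaging]\label{prop:averaging}
Under $\Prob_y$ we have $H_{yy}=h(\lambda,H^\circ)$ almost surely, and
$(\lambda,H^\circ)$ has the density
$\phi_y(h(\lambda,H^\circ))\,\rho^\circ(H^\circ)$.
\end{proposition}

\begin{proof}
Cramer's rule gives
$\det(H'-\lambda_k)=\psi_k(y)^2\prod_{l\neq k}(\lambda_l-\lambda_k)$. As the
spectrum is simple, the eigenvalues with $\psi_k(y)\neq0$ are exactly the
solutions $\lambda\notin\sigma(H')$ of $h(\lambda,H^\circ)=H_{yy}$. At such a
solution,
\[
\partial_\lambda h=1+\|(H'-\lambda)^{-1}\xi\|^2=\|u\|^2=\psi_k(y)^{-2}.
\]
Fix $H^\circ$ and substitute $H_{yy}=h(\lambda,H^\circ)$ on each component of
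$\R\setminus\sigma(H')$, where $h$ is strictly increasing. For measurable
$f\geq0$ this gives
\[
\int\sum_k\psi_k(y)^2f(\lambda_k,H^\circ)\,\phi_y(H_{yy})\,dH_{yy}
=\int f(\lambda,H^\circ)\,\phi_y(h(\lambda,H^\circ))\,d\lambda .
\]
Now integrate against $\rho^\circ$.
\end{proof}

The second change of variables is Gaussian elimination. Suppose $y$ lies in
block $b\geq2$, and set
\[
D_1:=A_1-\lambda,\qquad
D_{j+1}:=A_{j+1}-\lambda-B_j^*D_j^{-1}B_j\quad(1\leq j\leq b-2).
\]
These are functions of $(\lambda,H^\circ)$. They are invertible almost
everywhere, since $\det D_1\cdots\det D_j=\det(H_{[1,j]}-\lambda)$. Let $\F$ be
the $\sigma$-algebra generated by $\lambda$, by $D_1,\dots,D_{b-1}$, and by the
entries of $H^\circ$ outside $H_{[1,b-1]}$.

\begin{proposition}[Schenker's Variables]\label{prop:schenker}
Under $\Prob_y$, the block $u_{b-1}$ is $\F$-measurable and
\begin{equation}\label{eq:recursion}
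u_j=-D_j^{-1}B_ju_{j+1}\qquad(1\leq j\leq b-1).
\end{equation}
Conditionally on $\F$, the matrices $B_1,\dots,B_{b-2}$ are independent, and
$B_j$ has density proportional to
\begin{equation}\label{eq:F}
F_j(B):=\rho^B_j(B)\,\rho^A_{j+1}\big(D_{j+1}+\lambda+B^*D_j^{-1}B\big).
\end{equation}
\end{proposition}

\begin{proof}
Eliminating $u_1,u_2,\dots$ in turn transforms the first $b-1$ block rows of
\eqref{eq:system} into $D_ju_j+B_ju_{j+1}=0$, which is \eqref{eq:recursion}. The
equation with $j=b-1$ and the remaining equations of \eqref{eq:system} form a
nonsingular system for $u_{b-1},\dots,u_N$. Its coefficients involve only the
variables generating $\F$. So $u_{b-1},\dots,u_N$ are functions of these
variables, and by \eqref{eq:h} so is $h$.

Replacing $A_1,\dots,A_{b-1}$ by $D_1,\dots,D_{b-1}$ is a sequence of
translations, each depending only on the other variables, and so it preserves
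Lebesgue measure. In the new variables, the density in
Proposition \ref{prop:averaging} is $\prod_{j=1}^{b-2}F_j(B_j)$ times a function
of the variables generating $\F$.
\end{proof}

\section{A Gain in the Cauchy--Schwarz Inequality}

This section proves the main estimate. Fix $K>0$. For $\psi\in\R^{NW}$, let
$\chi_j(\psi)$ be the indicator of the conditions
\begin{equation}\label{eq:chi}
\|B_j\|\leq K,\qquad\|S_{j+1}(A_{j+1})\|\leq K,\qquad
\|\psi_j\|\leq\|\psi_{j+1}\|.
\end{equation}
Define
\[
\kappa:=\tfrac34\,e^{-(1+5M)K^2/4},\qquad
\theta:=1+\frac{\kappa}{72W},\qquad \delta:=\frac{1}{2\sqrt W}.
\]

\begin{lemma}\label{lem:key}
If $x$ lies in block $a$ and $y$ lies in block $b\geq a+2$, then
\[
\E\sum_k|\psi_k(x)\psi_k(y)|\;\theta^{\,\sum_{j=a}^{b-2}\chi_j(\psi_k)}\leq1.
\]
\end{lemma}

With $\theta$ replaced by $1$ this is the Cauchy--Schwarz inequality. We first
show how to gain one factor of $\theta$ from one matrix $B_j$.

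For the next two lemmas, fix $j$, fix values of $\lambda,D_j,D_{j+1}$ for which
$F_j$ is integrable, and fix a unit vector $v\in\R^W$. Let $F$ be the probability
density proportional to $F_j$, and put
\begin{align*}
A(B)&:=D_{j+1}+\lambda+B^*D_j^{-1}B,\\
\G&:=\big\{B:\ \|B\|\leq K,\ \ \|S_{j+1}(A(B))\|\leq K,\ \ \|D_j^{-1}Bv\|\leq1\big\}.
\end{align*}
For $|s|\leq\delta$, the linear map $T_sB:=B(I+svv^*)$ multiplies $Bv$ by $1+s$.
It acts on each of the $W$ rows of $B$ with determinant $1+s$, so the pullback of
the density $F$ is
\[
F^{s}(B):=(1+s)^WF(T_sB).
\]

\begin{lemma}\label{lem:cost}
On $\G$ we have $\max(F^{\delta},F^{-\delta})\geq\kappa F$.
\end{lemma}

\begin{proof}
Let $B\in\G$, and write $A=A(B)$, $S=S_{j+1}(A)$ and $z=B^*D_j^{-1}Bv$. Then
$\|z\|\leq K$. The logarithm of the density of each entry of $H$ has second
derivative at most $MW$ in absolute value. Since
$T_{\pm\delta}B=B\pm\delta Bvv^*$, it follows that
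\[
\sum_\pm\log\frac{\rho^B_j(T_{\pm\delta}B)}{\rho^B_j(B)}
\geq-MW\|\delta Bvv^*\|_F^2\geq-MW\delta^2K^2 .
\]
Next, $A(T_{\pm\delta}B)=A+P_\pm$, where
\[
P_\pm=\pm\delta(vz^*+zv^*)+\delta^2\langle v,z\rangle vv^*,
\qquad\|P_\pm\|_F\leq3\delta K.
\]
The terms of order $\delta$ cancel in $P_++P_-$, so Taylor's theorem gives
\begin{align*}
\sum_\pm\log\frac{\rho^A_{j+1}(A+P_\pm)}{\rho^A_{j+1}(A)}
&\geq\sum_\pm\Big(W\Tr(SP_\pm)-\frac{MW}{2}\|P_\pm\|_F^2\Big)\\
&\geq2W\delta^2\langle v,z\rangle\langle v,Sv\rangle-9MW\delta^2K^2
\geq-(2+9M)W\delta^2K^2.
\end{align*}
Finally, $W\delta^2=1/4$ and $(1-\delta^2)^W\geq3/4$. Altogether,
$F^\delta(B)F^{-\delta}(B)\geq\kappa^2F(B)^2$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $g:\R^W\to[0,\infty]$ be measurable, with $g(tw)=tg(w)$ for all $t>0$ and
$w\in\R^W$, and let $Y(B):=g(Bv)$. Then
\[
\int\theta^{1_\G}\,YF\,dB\leq\Big(\int Y^2F\,dB\Big)^{1/2}.
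\]
\end{lemma}

\begin{proof}
There is nothing to prove if the right side is $0$ or $\infty$, so by scaling we
may assume $\int Y^2F=1$. Since $Y(T_sB)=(1+s)Y(B)$, a change of variables gives
\begin{equation}\label{eq:deficit}
2\Big(1-\int YF\Big)=\int(Y-1)^2F=\int r_s^2\,F^s,
\qquad\text{where }r_s:=(1+s)Y-1.
\end{equation}
The numbers $r_0$ and $r_{\pm\delta}$ cannot both be small. Indeed, for
$s=\pm\delta$,
\[
\delta^2Y=(r_s-r_0)\big(r_s-(1+s)r_0\big)\leq3\,(r_0^2+r_s^2).
\]
At each $B\in\G$, choose the sign for which $F^s(B)\geq\kappa F(B)$. As
$\kappa\leq1$, we obtain the pointwise bound
\[
r_0^2F+r_\delta^2F^\delta+r_{-\delta}^2F^{-\delta}
\geq\frac{\kappa\delta^2}{3}\,1_\G\,YF .
\]
By \eqref{eq:deficit}, the left side has integral $6(1-\int YF)$. Hence
$\int\big(1+\frac{\kappa\delta^2}{18}1_\G\big)YF\leq1$, and
$\kappa\delta^2/18=\theta-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
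Work under $\Prob_y$ and write $\chi_j=\chi_j(u)$. For $j\in[a,b-1]$, let $\F_j$
be generated by $\F$ and $B_j,\dots,B_{b-2}$, so that $\F_{b-1}=\F$. By
Proposition \ref{prop:schenker}, $u_j$ is $\F_j$-measurable, and so is $\chi_j$
for $j\leq b-2$. Define
\[
Y_j:=\E_y\big[u(x)^2\,\big|\,\F_j\big]^{1/2},
\qquad\text{so that}\quad Y_a=|u(x)|.
\]

Let $j\in[a,b-2]$. By \eqref{eq:recursion}, $u(x)$ is, up to sign, a coordinate
of
\[
D_a^{-1}B_a\cdots D_{j-1}^{-1}B_{j-1}D_j^{-1}\,(B_ju_{j+1}).
\]
Conditional independence then shows that $Y_j=g_j(B_ju_{j+1})$, where the
function $g_j$ is determined by $\F$ and is homogeneous of degree one.

Now condition on $\F_{j+1}$. This fixes $g_j$ and $u_{j+1}$, and $B_j$ has
density proportional to $F_j$. If $u_{j+1}\neq0$, take
$v=u_{j+1}/\|u_{j+1}\|$. Then $\chi_j=1_\G(B_j)$ by \eqref{eq:recursion}, and
Lemma \ref{lem:step} yields
\[
\E_y\big[\theta^{\chi_j}Y_j\,\big|\,\F_{j+1}\big]
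\leq\E_y\big[Y_j^2\,\big|\,\F_{j+1}\big]^{1/2}=Y_{j+1}.
\]
If $u_{j+1}=0$, the same inequality holds because $Y_j=0$. Applying it for
$j=a,\dots,b-2$ in turn, and then using \eqref{eq:moments}, we get
\[
\E_y\big[\,|u(x)|\,\theta^{\chi_a+\dots+\chi_{b-2}}\big]
\leq\E_yY_{b-1}\leq\big(\E_y\,u(x)^2\big)^{1/2}\leq1.
\]
The left side is the quantity in the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Call $j\in[1,N-1]$ \emph{tame} if $\|B_j\|$, $\|S_j(A_j)\|$ and
$\|S_{j+1}(A_{j+1})\|$ are all at most $K$. To choose $K$ we use the following
two facts.

\begin{proposition}[Lata{\l}a \cite{Latala}]\label{prop:latala}
There is a universal constant $C_0$ such that every random matrix $X$ with
independent centered entries satisfies
\[
\E\|X\|\leq C_0\bigg(\max_i\Big(\sum_l\E X_{il}^2\Big)^{1/2}
+\max_l\Big(\sum_i\E X_{il}^2\Big)^{1/2}
+\Big(\sum_{i,l}\E X_{il}^4\Big)^{1/4}\bigg).
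\]
\end{proposition}

\begin{claim}\label{claim:score}
Let $X$ be $M$-regular with density $\phi$, and let $\ell=(\log\phi)'$. Then
$\E\ell(X)=0$ and $\|\phi\|_\infty\leq\|\ell(X)\|_{L^4}\leq2M^{5/4}$.
\end{claim}

\begin{proof}
The function $\ell$ is $M$-Lipschitz, so $\int|\phi'|=\E|\ell(X)|<\infty$. Since
$\phi$ is also integrable, it vanishes at infinity. Thus
$\E\ell(X)=\int\phi'=0$ and $\|\phi\|_\infty\leq\E|\ell(X)|$. If $X'$ is an
independent copy of $X$, Jensen's inequality gives
\[
\|\ell(X)\|_{L^4}\leq\|\ell(X)-\ell(X')\|_{L^4}
\leq2M\|X\|_{L^4}\leq2M^{5/4}.\qedhere
\]
\end{proof}

The entries of $\sqrt W S_j(A_j)$ on and above the diagonal are independent and
have the form $\ell(X)$. So Proposition \ref{prop:latala} gives
$\E\|B_j\|\leq C$ and $\E\|S_j(A_j)\|\leq C$. By Markov's inequality we can fix
$K$, depending only on $M$, such that each $j$ is tame with probability at
least $1/2$.

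\begin{proof}[Proof of Theorem \ref{thm:main}]
By symmetry, assume $x$ lies in block $a$ and $y$ in block $b\geq a$. We will
show that, for some $c\in(0,1/5]$,
\begin{equation}\label{eq:goal}
\E\,Q(x,y)\leq e^{-c(b-a-2)/W}.
\end{equation}
This implies the theorem, because $b-a-2\geq|x-y|/W-3$ and $e^{3/5}<2$. Since
$Q\leq1$, we may assume $b\geq a+3$.

Let $\tau$ be the number of tame $j\in[a+1,b-2]$. For an eigenvector $\psi$, let
$\tau^+(\psi)$ count those with $\|\psi_j\|\leq\|\psi_{j+1}\|$, and let
$\tau^-(\psi)$ count those with $\|\psi_j\|\geq\|\psi_{j+1}\|$. We claim that for
both signs
\begin{equation}\label{eq:both}
\E\sum_k|\psi_k(x)\psi_k(y)|\,\theta^{\tau^\pm(\psi_k)}\leq1.
\end{equation}
For $\tau^+$ this follows from Lemma \ref{lem:key}. For $\tau^-$, list the blocks
in reverse order. The new matrix has blocks $A_{N+1-j}$ and $B_{N-j}^*$, so it
satisfies the same hypotheses. Apply Lemma \ref{lem:key} to it, with $x$ and $y$
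exchanged. In the original labels, the exponent in the lemma counts the
$j\in[a+1,b-1]$ with $\|B_j\|\leq K$, $\|S_j(A_j)\|\leq K$ and
$\|\psi_{j+1}\|\leq\|\psi_j\|$, so it is at least $\tau^-(\psi)$.

For every eigenvector $\tau^++\tau^-\geq\tau$, and hence
$\theta^{\tau/2}\leq\frac12(\theta^{\tau^+}+\theta^{\tau^-})$. Therefore
\eqref{eq:both} gives $\E[Q(x,y)\theta^{\tau/2}]\leq1$. Using $Q\leq1$ and the
Cauchy--Schwarz inequality,
\[
\E\,Q(x,y)\leq\E\,Q(x,y)^{1/2}
\leq\big(\E[Q(x,y)\theta^{\tau/2}]\big)^{1/2}\big(\E\,\theta^{-\tau/2}\big)^{1/2}
\leq\big(\E\,\theta^{-\tau/2}\big)^{1/2}.
\]
Whether $j$ is tame depends only on $A_j$, $B_j$ and $A_{j+1}$. Taking every
second $j$ in $[a+1,b-2]$ gives at least $(b-a-2)/2$ independent events, each of
probability at least $1/2$. Since $\theta=1+\kappa/(72W)$, we conclude that
\[
\E\,\theta^{-\tau/2}\leq\Big(\frac{1+\theta^{-1/2}}{2}\Big)^{(b-a-2)/2}
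\leq e^{-2c(b-a-2)/W}
\]
for a sufficiently small $c>0$ depending only on $M$. This proves
\eqref{eq:goal}.
\end{proof}

\section{Appendix}

\subsection{Proof of Theorem \ref{thm:green}}
Fix $E\in\R$ and let $d$ be the distance from $E$ to $\sigma(H)$. By
Proposition \ref{prop:averaging} and Claim \ref{claim:score}, the density of
$\lambda$ under $\Prob_y$ is at most $\|\phi_y\|_\infty\leq C\sqrt W$. Summing
over $y$ gives Wegner's estimate
\[
\Prob(d\leq\epsilon)\leq\E\,\#\{k:|\lambda_k-E|\leq\epsilon\}
=\sum_y\Prob_y(|\lambda-E|\leq\epsilon)\leq CNW^{3/2}\epsilon.
\]
Thus $d>0$ almost surely, and integrating the tail gives
$(\E\,d^{-1/2})^2\leq CNW^{3/2}$.

Let $R$ be the sum of $Q(x,y)$ over $x$ in block $1$ and $y$ in block $N$. The
spectral theorem gives $\|G(1,N)\|\leq R/d$, and Theorem \ref{thm:main} gives
$\E R\leq CW^2e^{-cN/W}$. For $q\leq1/3$, H\"older's inequality now yields
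\[
\big(\E\|G(1,N)\|^q\big)^{1/q}\leq\big(\E(R/d)^{1/3}\big)^3
\leq(\E R)\,(\E\,d^{-1/2})^2\leq CNW^{7/2}e^{-cN/W}.
\]
Since $Ne^{-cN/(2W)}\leq CW$, the theorem follows after halving $c$. \qed

\end{document}
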